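\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{defi}[prop]{Definition}
\def\PP{\mathbb P}\def\NN{\mathbb N}\def\EE{\mathbb E}\def\LL{\mathbb L}
\def\cO{\mathcal O}\def\cV{\mathcal V}\def\cA{\mathcal A}\def\cI{\mathcal I}\def\cF{\mathcal F}
\def\fB{\mathfrak B}\def\fM{\mathfrak M}\def\fZ{\mathfrak Z}
\def\barM{\overline M}\def\tM{\widetilde M}\def\tfM{\widetilde{\mathfrak M}}
\def\tpsi{\tilde\psi}\def\bw{\mathbf w}\def\bs{\mathbf s}\def\bP{\mathbf P}
\def\virt{^{\mathrm{vir}}}\def\ured{^{\mathrm{red}}}\def\ev{\mathrm{ev}}
\DeclareMathOperator{\coker}{coker}\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\dv}{div}\DeclareMathOperator{\wt}{wt}

\title[The genus one hyperplane property for products]{The hyperplane property of the genus one GW-invariants of complete intersections in products of projective spaces}
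\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Li-Zinger's hyperplane theorem expresses the genus one GW-invariants of the quintic as an Euler number on the primary component of the ambient moduli space, plus $1/12$ of the genus zero invariants. We extend it, as an identity of cycles, to every smooth complete intersection in a product of projective spaces. For Calabi-Yau threefolds this gives a closed formula. The Li-Zinger relation is unchanged if the projections to the factors are generically finite. A genus one fibration replaces $1/12$ by $E_2/12$, where $E_2$ is the Eisenstein series, and adds a term quadratic in the genus zero invariants. In particular, the uncorrected relation fails for the bicubic in arbitrarily large degrees.
\end{abstract}

\maketitle

\section{Introduction}

Let $\PP=\PP^{n_1}\times\cdots\times\PP^{n_m}$, let $V=\oplus_j\cO(a_j)$ with $0\neq a_j\in\NN^m$, and let $Y\subset\PP$ be the zero locus of a transverse section $\bw$ of $V$. The moduli $\barM_{g,k}(Y,\beta)$ of stable morphisms of degree $\beta\in\NN^m$ carries a virtual cycle. When $Y$ is a Calabi-Yau threefold (connected, with $\det V=K_\PP^{-1}$), we put
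$$N_g(\beta)=\deg[\barM_g(Y,\beta)]\virt,\qquad F_g=\sum_{\beta\ne0}N_g(\beta)q^\beta .$$

Write $(\pi,f)$ for the universal curve and morphism. In genus zero, the virtual cycle is the Euler class of $\pi_*f^*V$ on $\barM_{0,k}(\PP,\beta)$, localized by $\bw$ \cite{KKP}. This {\sl hyperplane property} holds for every $m$. In genus one, Li and Zinger \cite{LZ} used instead the Euler number $N_1\ured(\beta)$ of $\pi_*f^*V$ on the primary component, the closure of the locus of smooth domains. For $m=1$ they proved
\begin{equation}\label{LZ}
N_1(\beta)=N_1\ured(\beta)+\tfrac1{12}N_0(\beta).
\end{equation}
Chang and Li \cite{CL} gave an algebraic proof for the quintic. Zinger \cite{Zi} found the comparison formula in all dimensions, and Lee and Oh \cite{LO} proved it algebraically for complete intersections in one projective space.

Chang and Li expected their approach to extend to products of projective spaces, and a linear relation is conjectured for more general targets in \cite{CMMP}. Products are not covered by \cite{LZ}, which requires a regular ambient space and a positive bundle. The difficulty is that a genus one subcurve can be constant in some factors and non-constant in others. This produces new components of $\barM_1(\PP,\beta)$ (cf. \cite{Zh}) and new jumps of $\pi_*f^*V$. In this paper we determine their contributions.

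For $I\subset\{1,\dots,m\}$, let $p_I:Y\to\PP_I=\prod_{i\in I}\PP^{n_i}$ be the projection. Let $V_I$ be the sum of those $\cO(a_j)$ that are pulled back from $\PP_I$, and let $Y_I\subset\PP_I$ be cut out by the corresponding equations. Put $T_I=T_{\PP_I}-V_I$ and $b_I=\operatorname{rank}T_I$. Along $p_I(Y)$, the scheme $Y_I$ is smooth of dimension $b_I$. For $\gamma\in\NN^m$ we write
$$I(\gamma)=\{i:\gamma_i=0\},\qquad T_\gamma=T_{I(\gamma)},\qquad b_\gamma=b_{I(\gamma)},$$
and call $\gamma$ {\sl positive} if $I(\gamma)=\emptyset$. A curve of degree $\gamma$ lies over one point of $\PP_{I(\gamma)}$, so $T_\gamma$ pulls back to the moduli of such curves.

Let $\tM_{1,k}(\gamma)$ be the modular blow-up of the primary component of $\barM_{1,k}(\PP,\gamma)$, constructed as in \cite{VZ,HL1,RSW} (see Section 4). On it, $\cV=\pi_*f^*V$ is a vector bundle. We let $\tpsi=c_1(\EE)+[\partial]$, where $\EE$ is the Hodge bundle and $\partial$ is the divisor of curves with rational tails. For $\gamma=0$ this is the universal $\psi$-class of \cite{VZ,Zi}.

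\begin{defi}
The reduced cycle $[\tM_{1,k}(\gamma)]\ured$ is the Euler class of $\cV$ localized by $\bw$. It has dimension $c_1(Y)\cdot\gamma+b_\gamma+k$. For a Calabi-Yau threefold and a positive $\beta$, we define $N_1\ured(\beta)=\int_{[\tM_1(\beta)]}e(\cV)$.
\end{defi}

For a Calabi-Yau threefold, we collect the genus zero invariants of the classes $0\ne\alpha\in H_2(Y,\mathbb Z)$ into
$$R=\sum_\alpha N_0(\alpha)\,q^{\deg\alpha}\,\alpha,\qquad J=R-2F_0\,[\mathrm{pt}]\in H^*(Y)[[q]].$$

\begin{theo}\label{main}
Every Calabi-Yau threefold $Y\subset\PP$ as above satisfies
\begin{equation}\label{formula}
F_1=\frac1{12}F_0+\sum_{\gamma\neq0}q^\gamma\int_{[\tM_1(\gamma)]\ured}\frac{c(T_\gamma)}{1+\tpsi}\,\exp(\pi_*f^*J).
\end{equation}
\end{theo}

Let $\Phi_I$ be the sum of the terms with $I(\gamma)=I$. Then $\Phi_\emptyset$ is the series $F_1\ured=\sum_{\beta\text{ positive}}N_1\ured(\beta)q^\beta$. For $m=1$ there are no other terms, and \eqref{formula} is \eqref{LZ}.

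We next evaluate the new terms. We write $\equiv$ for equality of the coefficients of $q^\beta$ for all positive $\beta$. Let $\sigma(d)$ be the sum of the divisors of $d$, let $E_2(x)=1-24\sum_{d\ge1}\sigma(d)x^d$, and let $E_2'=x\,dE_2/dx$.

\begin{theo}\label{eval}
Let $Y$ be as in Theorem \ref{main}.
\begin{enumerate}
\item If $p_I$ is generically finite, then $\Phi_I\equiv0$.
\item Suppose $Y_I$ is a surface, $Y\to Y_I$ is onto with connected fibers, and the degree $\mu$ of the general fiber has $I(\mu)=I$. Then
$$\Phi_I\equiv\frac{E_2(q^\mu)-1}{12}\,F_0-\frac{E_2'(q^\mu)}{48}\,(p_{I*}R)^2 ,$$
where the square is the intersection product on $Y_I$.
\item Suppose $Y_I$ is a curve and the fibers of $Y\to Y_I$ are irreducible surfaces, of class $[S]$. Then $\Phi_I\equiv\kappa\,([S]\cdot R)$ for a series $\kappa$ in the $q_i$ with $i\notin I$.
\end{enumerate}
\end{theo}

By (1), the relation \eqref{LZ} holds for all positive $\beta$ if each $Y\to\PP^{n_i}$ is generically finite. In general it does not.

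\begin{coro}\label{bicubic}
For the bicubic $Y\subset\PP^2\times\PP^2$, with $\theta_i=q_i\,\partial/\partial q_i$,
$$F_1\equiv F_1\ured+\frac{E_2(q_1^3)+E_2(q_2^3)-1}{12}F_0-\frac{E_2'(q_2^3)(\theta_1F_0)^2+E_2'(q_1^3)(\theta_2F_0)^2}{48}.$$
The relation \eqref{LZ} fails in degree $(\ell,\ell+3)$ for every prime $\ell>17$.
\end{coro}

These results follow from an identity of cycles, which needs no assumption on $\dim Y$ or $K_Y$.

\begin{theo}\label{cycle}
For every $Y\subset\PP$ and every $\beta\ne0$, the class $[\barM_1(Y,\beta)]\virt\in A_*\barM_1(Y,\beta)$ is the sum of the classes
\begin{equation}\label{term}
\frac1{k!}\,\mathrm{gl}_*\Big(\Big\{\frac{c(T_\gamma)}{(1+\tpsi)\prod_{l}(1-\psi_l)}\Big\}_{b_\gamma-k}\cap\delta^!\Big([\tM_{1,k}(\gamma)]\ured\times\prod_{l=1}^k[\barM_{0,1}(Y,\beta_l)]\virt\Big)\Big)
\end{equation}
over all $k\geq0$ and all $\beta=\gamma+\beta_1+\cdots+\beta_k$ with $\beta_l\ne0$. Here $\delta$ is the diagonal of $Y^k$, $\mathrm{gl}$ is the gluing morphism, $\psi_l$ is the cotangent class on $\barM_{0,1}(Y,\beta_l)$, and $\{\cdot\}_n$ is the part of codimension $n$.
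\end{theo}

For $m=1$ this is a form of the comparison formula of \cite{Zi,LO}. We make no claim in higher genus. For projections outside Theorem \ref{eval}, such as a genus one fibration followed by a contraction of curves in its base, we do not simplify the integrals in \eqref{formula}.

The proof is organized as follows. In Section 2 we present the virtual cycle by two complexes of vector bundles on a smooth stack. In Section 3 we blow up a locus where both have constant rank, and show that the cycle changes by an explicit Euler class. This step takes the place of the $p$-fields and the analysis of cones in \cite{CL}. In Section 4 we find a sequence of such blow-ups after which nothing is left, and in Section 5 we identify their contributions with \eqref{term}. Sections 6 and 7 treat Calabi-Yau threefolds.

The idea of simplifying these complexes by blowing up is due to Vakil-Zinger and Hu-Li \cite{VZ,HL1,HL2}; see also \cite{CMMP}. The presentation in Section 2 is a global version of the local Kuranishi models for zero loci of sections of complexes (cf. \cite{OT}).

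\section{Moduli of stable morphisms as zero loci}

We work over $\mathbb C$, with rational Chow groups. We write $e(E,\bs)$ for the Euler class of a bundle $E$ localized by a section $\bs$. It commutes with proper push-forward, flat pullback and Gysin maps, and is multiplicative in exact sequences \cite[\S14.1, \S17]{Fu}. For a $K$-class $\Theta$ we put $c_{\rm top}(\Theta)=c_{\operatorname{rank}\Theta}(\Theta)$, which is zero if the rank is negative.

A {\sl base} is a smooth pure-dimensional stack $[X/G]$, where $G$ is reductive and $X$ is quasi-projective with an ample $G$-linearized line bundle. It is {\sl affine} if $X$ is affine. On any stack affine over an affine base, taking global sections of quasi-coherent sheaves is exact. By the equivariant Jouanolou device \cite[Prop.~2.20]{Ho}, every base has an affine bundle whose total space is an affine base. Pullback along an affine bundle is an isomorphism on Chow groups \cite[Cor.~2.5.7]{Kr}.

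\begin{defi}
A model over a base $\fB$ consists of homomorphisms of vector bundles $\phi:A_0\to A_1$ and $\chi:W_0\to W_1$ on $\fB$, a section $s$ of $W_0$ over the total space $|A_0|$, and an open Deligne-Mumford substack $U\subset|A_0|$. With $x$ the tautological section of $A_0$, we put
$$M=U\cap(\phi x=0),\qquad Z=M\cap(s=0).$$
We require that, after pullback along a tower of affine bundles over $\fB$, there is a homomorphism $h:A_1\to W_1$ over $|A_0|$ such that $h\phi x=\chi s$, and such that $(h,-\chi):A_1\oplus W_0\to W_1$ is surjective along $Z$.
\end{defi}

Let $\operatorname{seg}(Z,U)$ be the Segre class. We define $[Z]\virt$ to be the part of
$$c(A_1+W_0-W_1)\cap\operatorname{seg}(Z,U)$$
of dimension $\dim U-\operatorname{rank}(A_1+W_0-W_1)$. This definition does not involve $h$. It commutes with flat pullback, and with push-forward along a projective birational change of base \cite[Prop.~4.2]{Fu}. When $h$ exists, $E=\ker(h,-\chi)$ is a vector bundle near $Z$, with the section $\bs=(\phi x,s)$, and \cite[Prop.~6.1]{Fu} gives
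\begin{equation}\label{euler}
[Z]\virt=e(E,\bs)[U].
\end{equation}

Now fix $\beta\ne0$. Let $\fB$ be the stack of $(C,L_1,\dots,L_m)$, where $C$ is a genus one nodal curve, $L_i$ is a line bundle of degree $\beta_i$ with non-negative degree on each component, and $\omega_C\otimes(\otimes_iL_i)^3$ is ample. The usual Hilbert and Quot scheme construction shows that $\fB$ is a base. On its universal curve we put
$$L^a=\otimes_iL_i^{\otimes a^{(i)}}\ \text{ for }a=(a^{(i)})\in\NN^m,\qquad \mathcal L=\oplus_iL_i^{\oplus(n_i+1)},\qquad\mathcal W=\oplus_jL^{a_j}.$$

\begin{prop}\label{model}
There is a model over $\fB$ with $M=\barM_1(\PP,\beta)$ and $Z=\barM_1(Y,\beta)$, whose class $[Z]\virt$ is the usual virtual cycle. Its complexes $\phi$ and $\chi$ represent $R\pi_*\mathcal L$ and $R\pi_*\mathcal W$, summand by summand.
\end{prop}

\begin{proof}
Let $\mathcal H$ be a high power of $\omega_\pi\otimes(\otimes_iL_i)^3$. The bundle $\mathcal G=\mathcal H\otimes\pi^*(\pi_*\mathcal H)^\vee$ has a canonical nowhere vanishing section. Let $\cA$ be the quotient of $\operatorname{Sym}\mathcal G$ that sets this section equal to $1$. It is locally a polynomial algebra, filtered by $\cA_n\cong\operatorname{Sym}^n\mathcal G$. Take $n\geq1$ at least the total degree of each component of $\bw$, and put
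$$A_0=\pi_*(\mathcal L\otimes\cA_1),\quad A_1=\pi_*(\mathcal L\otimes(\cA_1/\cO)),$$
$$W_0=\pi_*(\mathcal W\otimes\cA_n),\quad W_1=\pi_*(\mathcal W\otimes(\cA_n/\cO)).$$
The four sheaves have no $H^1$ on fibers. So these are vector bundles, and the natural maps $\phi$ and $\chi$ represent $R\pi_*\mathcal L$ and $R\pi_*\mathcal W$.

Let $s=\bw(x)$, computed in the algebra $\cA$. The stack $(\phi x=0)$ parameterizes sections of $\mathcal L$, and contains $\barM_1(\PP,\beta)$ as an open substack. We take for $U$ an open Deligne-Mumford substack of $|A_0|$ that meets $(\phi x=0)$ in this locus. Then $Z=\barM_1(Y,\beta)$.

The differential $d:\cA_n/\cO\to\cA_{n-1}\otimes(\cA_1/\cO)$ is locally split injective. It makes $W_1$ a subbundle of $\pi_*(\mathcal W\otimes\cA_{n-1}\otimes(\cA_1/\cO))$. Over an affine base we choose a retraction $\mathrm r$ onto $W_1$, and define
$$h(y)=\mathrm r\big(\textstyle\sum_l\partial_l\bw(x)\otimes y_l\big),$$
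where $l$ runs over the homogeneous coordinates. The chain rule gives $h\phi x=\chi s$. At a point of $Z$, the partial derivatives have coefficients in $\cO\subset\cA$. So the argument of $\mathrm r$ already lies in $W_1$, and $h$ induces $H^1(d\bw):H^1(\mathcal L)\to H^1(\mathcal W)$ on cokernels. This map is surjective because $\bw$ is transverse. Thus we have a model.

By Siebert's formula \cite[Thm.~4.6]{Si}, the usual virtual cycle is the part of $c(T_U-T_Z\virt)\cap\operatorname{seg}(Z,U)$ of virtual dimension. (Its proof compares two cones over the intrinsic normal cone using \cite[Ex.~4.1.6]{Fu}, and is the same for Deligne-Mumford stacks.) Relative to the stack of curves, we have $T_U=A_0-R\pi_*\cO^{\oplus m}$ and $T_Z\virt=R\pi_*(\mathcal L-\cO^{\oplus m}-\mathcal W)$. The difference is $A_1+W_0-W_1$.
\end{proof}

\section{Blowing up a model}

Consider a model over any base $\fB$. A {\sl center} is a smooth closed substack $\fZ\subset\fB$ on which $\phi$ and $\chi$ have locally constant rank. Then $M|_\fZ$ is open in the vector bundle $\ker(\phi|_\fZ)$, and on it $s$ is a section of $\ker(\chi|_\fZ)$. With $N$ the normal bundle of $\fZ$, we put
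$$\Theta=\coker(\phi|_\fZ)-\coker(\chi|_\fZ)-N.$$

Let $\rho:\fB'\to\fB$ be the blow-up along $\fZ$, with exceptional divisor $\mathfrak E$. (If $\fZ=\fB$, then $\fB'$ is empty.) On $\fB'$ we have the vector bundles
$$A_1'=\ker\big(A_1\to\coker(\phi|_{\mathfrak E})\big),\qquad W_1'=\ker\big(W_1\to\coker(\chi|_{\mathfrak E})\big).$$
The maps $\phi$ and $\chi$ factor through $\phi':A_0\to A_1'$ and $\chi':W_0\to W_1'$. We pull back $s$ and $U$, and obtain $Z'\subset M'\subset U'$. The stacks $Z'$ and $M'$ are closed in the preimages of $Z$ and $M$.

\begin{prop}\label{blow}
These data form a model over $\fB'$, and in $A_*Z$,
$$[Z]\virt=\rho_*[Z']\virt+c_{\rm top}(\Theta)\cap e\big(\ker(\chi|_\fZ),s\big)[M|_\fZ].$$
\end{prop}

\begin{proof}
We may assume that $\fB$ is affine and that $h$ exists. We first arrange that $h$ maps $\im\phi$ into $\im\chi$ over $\fZ$. On $|A_0|\times_\fB\fZ$, the section $\phi x$ of the bundle $\im\phi$ is regular, and is killed by the map $\im\phi\to\coker\chi$ induced by $h$. By exactness of the Koszul complex, this map is $\bar\Omega(\phi x\wedge\cdot)$ for some $\bar\Omega:\wedge^2\im\phi\to\coker\chi$. Lift $\bar\Omega$ to $\Omega:\wedge^2A_1\to W_1$ over $|A_0|$, and replace $h$ by $h-\Omega(\phi x\wedge\cdot)$. This changes neither $h\phi x$ nor $h|_Z$.

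Shrink $U$ around $Z$ so that $(h,-\chi)$ is surjective. Over $U_\fZ=U\times_\fB\fZ$, the map $h$ now induces a surjection $\coker\phi\to\coker\chi$. Let $\cF$ be its kernel. Projection to $A_1$ gives a surjection $E|_{U_\fZ}\to\cF$, whose kernel $K$ contains $\bs$ and fits into
$$0\to\ker(\chi|_\fZ)\to K\to\im(\phi|_\fZ)\to0.$$
Hence
\begin{equation}\label{K}
e(K,\bs)[U_\fZ]=e\big(\ker(\chi|_\fZ),s\big)[M|_\fZ].
\end{equation}
Over $\fB'$, the map $h$ restricts to $h':A_1'\to W_1'$, and $h'\phi'x=\chi's$. By the snake lemma, $(h',-\chi')$ is surjective over $U'$, with kernel $E'=\ker(E\to\cF|_{\mathfrak E})$. So we have a model, and $[Z']\virt=e(E',\bs)[U']$.

Next, blow up $U_\fZ\times0$ in $U\times\mathbb A^1$. The exceptional divisor is $\bP=\PP(N\oplus\cO)$, and the fiber over $0$ is $U'\cup\bP$. The section $\bs$ lies in the vector bundle $\mathcal E=\ker(E\to\cF|_\bP)$, and its zero locus there is proper over $Z\times\mathbb A^1$. The restriction of $\mathcal E$ to the fiber over $1$ is $E$, and its restriction to $U'$ is $E'$. Comparing the fibers over $1$ and $0$, we obtain in $A_*Z$
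$$e(E,\bs)[U]=e(E',\bs)[U']+e(\mathcal E,\bs)[\bP].$$
On $\bP$ there is an exact sequence $0\to\cF\otimes\cO(1)\to\mathcal E|_\bP\to K\to0$. So the last term is the push-forward of $c_{\rm top}(\cF\otimes\cO(1))\cap e(K,\bs)[\bP]$. Integrating $c_{\rm top}(\cF\otimes\cO(1))$ along $\bP\to U_\fZ$ gives $c_{\rm top}(\cF-N)=c_{\rm top}(\Theta)$. Together with \eqref{euler} and \eqref{K}, this proves the Proposition.
\end{proof}

\section{The decomposition of the virtual cycle}

We begin with the modular blow-up, in the radially aligned form of \cite{RSW}. Let $\fM_{1,k}(\gamma)$ be the stack of $k$-pointed genus one nodal curves whose components $v$ carry degrees $\gamma_v\in\NN^m$ with sum $\gamma$, such that
$$\wt(v)=\deg\omega^{\log}|_v+3|\gamma_v|>0 .$$
The {\sl core} of a curve is its minimal genus one subcurve. Locally, let $\zeta_v$ be the product of the smoothing parameters of the nodes that separate $v$ from the core.

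List each $\zeta_v$ exactly $\wt(v)$ times. Since $\wt$ is additive when nodes are smoothed, the ideal generated by the products of $\nu$ members of this list is globally defined. Let $\tfM_{1,k}(\gamma)$ be the blow-up of all these ideals. It is the universal modification on which the $\zeta_v$ are locally totally ordered by divisibility. The ratios of consecutive $\zeta_v$ are coordinates on its charts, so it is smooth. Thus near any point there are independent coordinates $t_1,\dots,t_r$, vanishing at the point, such that each $\zeta_v$ is a unit multiple of $t_1\cdots t_j$ for some $j$. We call $j$ the {\sl level} of $v$. Every level $0\le j\le r$ occurs, and the level increases strictly away from the core. We put $\partial=(t_1\cdots t_r=0)$.

We define $\tM_{1,k}(\gamma)$ to be the closure of the locus of smooth domains in
$$\barM_{1,k}(\PP,\gamma)\times_{\fM_{1,k}(\gamma)}\tfM_{1,k}(\gamma).$$

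The next lemma is a variant of the local resolution of Hu and Li \cite{HL1}.

\begin{lemm}\label{local}
Let $\pi$ be a family of genus one nodal curves, considered near a central fiber, and let $\eta$ generate $\EE=\pi_*\omega_\pi$.
\begin{enumerate}
\item Near a smooth point of a component $v$, the form $\eta$ is $\zeta_v$ times a generator of $\omega_\pi$.
\item Let $\Delta_1,\dots,\Delta_d,P$ be disjoint sections through smooth points of components $v_1,\dots,v_d$ and of the core. Let $Q$ be a section through the same point as $P$, let $z$ be a fiber coordinate vanishing on $P$, and let $u=z(Q)$. For $L=\cO(\sum\Delta_l+P-Q)$,
$$R\pi_*L\cong\big[\cO^{\oplus(d+1)}\xrightarrow{(u,\zeta_{v_1},\dots,\zeta_{v_d})}\cO\big].$$
If no $v_l$ is in the core, the first coordinate of a section of $L$ on the central fiber is its value on the core.
\end{enumerate}
\end{lemm}

\begin{proof}
For (1) we may take the family to be versal. On each fiber, $\eta$ vanishes exactly on the components outside the core. So $\dv\eta$ is a combination of the divisors swept out by the subcurves beyond the separating nodes. Each has multiplicity one: on a curve with one rational tail, $\eta$ restricts to a unit multiple of $y\cdot dy/y$, where $y$ is a coordinate on the core at the node. This gives (1).

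For (2), $R\pi_*L$ is represented by the map $\pi_*\cO(\sum\Delta_l+P)\to\cO$, $g\mapsto(zg)|_Q$. The source has a basis $1,g_1,\dots,g_d$, where $g_l$ has a simple pole along $\Delta_l$ and no other pole except along $P$. Apply the residue theorem to $g_l\eta$. By (1), after rescaling $g_l$, the function $g_l-\zeta_{v_l}/z$ is regular along $P$. After subtracting a function on the base from $g_l$, we may assume that it vanishes along $Q$. This basis has the stated properties.
\end{proof}

For a family of stable morphisms, $f^*\cO(a)$ is locally of the form $\cO(\sum\Delta_l)$, so the Lemma applies with $u=0$. On $\tM_{1,k}(\gamma)$ the ideal $(\zeta_{v_1},\dots,\zeta_{v_d})$ is invertible or zero. Hence $\cV=\pi_*f^*V$ is a subbundle of the first term of any two-term resolution of $R\pi_*f^*V$. Such a subbundle is determined by its restriction to a dense open substack. In particular, $N_1\ured(\beta)$ is the same on any birational model with this property, and for $m=1$ it is the invariant of \cite{LZ,VZ,CL}.

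Now write $\fM=\fM_{1,0}(\beta)$ and $\tfM=\tfM_{1,0}(\beta)$. Along a branch $(t_j=0)$ of $\partial$, the components of level less than $j$ form a genus one {\sl inner curve}, with $k$ rational {\sl tails} attached. If the inner curve has degree $\gamma$, the sum of $\wt(v)$ over its components is $k+3|\gamma|$. This number increases strictly with $j$, and is less than $3|\beta|$. So the branches with $k+3|\gamma|=\nu$ form a smooth divisor $D_\nu$. For $\nu=3|\beta|$ we put $D_\nu=\tfM$, with local equation $t_{r+1}=0$, where $t_{r+1}$ is the zero function; its inner curve is the whole curve.

Let $D_\nu^\circ\subset D_\nu$ be the dense open substack where the core is smooth and no other branch of $\partial$ passes. We put
$$\LL_\nu=\EE^\vee\big(-\textstyle\sum_{\nu'<\nu}D_{\nu'}\big).$$

\begin{prop}\label{sequence}
Pull back the model of Proposition \ref{model} to $\fB\times_\fM\tfM$. Shrinking the base around the image of $M$ at each step, we can successively blow up centers $\fZ_\nu$, for $1\le\nu\le3|\beta|$, so that the last model has $M$ empty. Let $M_\nu$, $\cV_\nu$ and $\Theta_\nu$ be $M|_\fZ$, $\ker(\chi|_\fZ)$ and $\Theta$ at step $\nu$. Then:
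\begin{enumerate}
\item $M_\nu$ is proper, and is smooth over $D_\nu$;
\item over $D_\nu^\circ$, we have $M_\nu=\barM_1(\PP,\beta)\times_\fM D_\nu^\circ$ and $\cV_\nu=\pi_*f^*V$;
\item where the inner curve has degree $\gamma$, we have $\Theta_\nu=\LL_\nu\otimes T_\gamma-N_{D_\nu/\tfM}$ on $M_\nu$.
\end{enumerate}
\end{prop}

\begin{proof}
The maps $\phi$ and $\chi$ are direct sums of resolutions $\phi_a$ of complexes $R\pi_*L^a$, and blowing up respects these sums. Let $\cI_a$ be the annihilator of $\coker\phi_a$. For $L^a=L_i$ we write $\phi_i$ and $\cI_i$. At step $\nu$, over a component of $D_\nu$ with inner degree $\gamma$, we define $\fZ_\nu$ inside the preimage of $D_\nu$ by the current ideals $\cI_i$, $i\in I(\gamma)$.

We first describe the initial ideals near a given point of $M$. For $1\le j\le r+1$, let $I_j$ be the set of $i$ such that $L_i$ has degree zero on all components of level less than $j$. Write $a\subset I$ if $a$ is supported in $I$, and put $\tau_a=\prod_{j:\,a\subset I_j}t_j$.

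For $i\in I_1$, write $L_i$ at the given point as the bundle of a reduced divisor of smooth points. Extend this divisor to $\Delta^i$ over a chart of $\tfM$, and choose $P$ as in Lemma \ref{local}. The Abel map $Q_i\mapsto\cO(\Delta^i+P-Q_i)$ is \'etale at $Q_i=P$, because $\eta$ does not vanish at $P$. So the functions $u_i=z(Q_i)$ are coordinates on the relative Picard spaces. By Lemma \ref{local}, up to a summand that is an isomorphism, $\phi_i$ is a row
\begin{equation}\label{row}
\phi_i=(u_i,\zeta_{v_1},\dots,\zeta_{v_d}),\qquad\cI_i=(u_i,\tau_i).
\end{equation}
For general $a\neq0$, the map $\phi_a$ is likewise a row, and
\begin{equation}\label{ideal}
\tau_a\in\cI_a\subset\textstyle\sum_{i:\,a^{(i)}>0}\cI_i.
\end{equation}
The first relation is Lemma \ref{local} applied to $L^a$. For the second we may assume $a\subset I_1$, as otherwise the right side is the unit ideal. On the zero scheme of the right side, $L^a\cong\cO(\sum a^{(i)}\Delta^i)$, and $\eta$ vanishes near this divisor by Lemma \ref{local}(1). So $\eta$ is a section of $\omega_\pi\otimes L^{-a}$ that is non-zero on every fiber. By duality, $R^1\pi_*L^a$ surjects onto the structure sheaf of this scheme. This proves \eqref{ideal}.

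Near the given point, the only steps that have an effect are those for $t_1,\dots,t_{r+1}$, in this order. We claim that just before the step for $t_j$, near the points of $M$ over the given point:
\begin{itemize}
\item the base is smooth over $\tfM$, and the functions $u_i'=u_i/(t_1\cdots t_{j-1})$, $i\in I_j$, are among its relative coordinates;
\item for $a\subset I_j$, the row $\phi_a$ has been divided by $t_1\cdots t_{j-1}$;
\item for $a\not\subset I_j$, the map $\phi_a$ is surjective.
\end{itemize}
This holds for $j=1$. Assume it for $j$. By \eqref{row}, $\fZ_\nu$ is defined by $t_j$ and the $u_i'$, $i\in I_j$, so it is smooth over $D_\nu$. By \eqref{ideal}, the rows $\phi_a$ with $a\subset I_j$ vanish on it. Hence it is a center. Blowing it up divides these rows by a local equation $\epsilon$ of the exceptional divisor, and leaves the others unchanged.

For each $i\in I_j$, one of the $n_i+1$ sections of $L_i$ is non-zero on the core, so its first coordinate is a unit. Its equation, with \eqref{row}, shows that $u_i'/\epsilon$ is a multiple of $t_j/\epsilon$ on $M'$. But $t_j/\epsilon$ and the $u_i'/\epsilon$ generate the unit ideal. Therefore $t_j/\epsilon$ is a unit on $M'$. For $j=r+1$ this says that $M'$ is empty. For $j\le r$ it lets us take $\epsilon=t_j$ near $M'$. If $a\subset I_j$ and $a\not\subset I_{j+1}$, then $\tau_a=t_1\cdots t_j$, so $\phi_a$ becomes surjective by \eqref{ideal}. This proves the claim.

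The stack $M$ stays proper at each step, and $M_\nu$ is closed in it. Also $M_\nu$ is open in a vector bundle over $\fZ_\nu$. This gives (1). Over $D_\nu^\circ$ no earlier step has an effect, and the equation just used shows that $u_i$ is a multiple of $t_1$ on $M$. So $M|_{\fZ_\nu}=M|_{D_\nu}$ there, which gives (2).

For (3), let $a\subset I_j=I(\gamma)$. Each earlier step replaces $\coker\phi_a$ by its product with the ideal of the exceptional divisor. So $R^1\pi_*L^a\otimes\cO(-\sum_{\nu'<\nu}D_{\nu'})$ surjects onto the current cokernel. On $M_\nu$ both are line bundles, so they are isomorphic. Restricting to the inner curve identifies $R^1\pi_*L^a$ with $\EE^\vee\otimes\cO(a)$, where $\cO(a)$ is pulled back from $\PP_{I_j}$. Thus $\coker\phi_a=\LL_\nu\otimes\cO(a)$ on $M_\nu$.

Finally, the relative tangent line of the $i$-th Picard space is $\EE^\vee$, generated by $\partial/\partial u_i$. Hence $\partial/\partial u_i'=t_1\cdots t_{j-1}\,\partial/\partial u_i$ generates $\LL_\nu$, and the normal bundle of $\fZ_\nu$ in the preimage of $D_\nu$ is $\LL_\nu^{\oplus I_j}$. The Euler sequence of $\PP_{I_j}$ now gives (3).
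\end{proof}

By Propositions \ref{model}, \ref{blow} and \ref{sequence}, omitting push-forwards,
\begin{equation}\label{split}
[\barM_1(Y,\beta)]\virt=\sum_\nu c_{\rm top}(\Theta_\nu)\cap e(\cV_\nu,\bw)[M_\nu].
\end{equation}

\begin{prop}\label{contribution}
The $\nu$-th term of \eqref{split} is the sum of the classes \eqref{term} with $k+3|\gamma|=\nu$.
\end{prop}

This Proposition and \eqref{split} together prove Theorem \ref{cycle}.

\section{Proof of Proposition \ref{contribution}}

Over the part of $M_\nu$ with $k$ tails, ordering the tails gives an \'etale cover of degree $k!$. Let $\hat M$ be the part of this cover where the inner curve has degree $\gamma$ and the tails have degrees $\beta_1,\dots,\beta_k$. It is smooth and proper, and the preimage of $D_\nu^\circ$ is dense in it. The functions $\zeta_v$ of the inner curve are ordered by divisibility. So cutting off the tails defines a morphism
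$$\hat M\to\mathbf G=\tM_{1,k}(\gamma)\times_{\PP^k}\prod_{l=1}^k\barM_{0,1}(\PP,\beta_l),$$
where $\PP^k$ is the $k$-th power of $\PP$. Let $t_j$ be the local equation of $D_\nu$. The divisor $\partial$ of $\tM_{1,k}(\gamma)$ pulls back to $(t_1\cdots t_{j-1}=0)$. Hence $c_1(\LL_\nu)=-\tpsi$.

Suppose $k\geq1$. Let $\Psi_l$ be the cotangent line of the $l$-th tail at its marked point, and let $\bP\to\mathbf G$ be the bundle of rank one quotients of $\oplus_l\Psi_l$.

\begin{lemm}\label{birational}
The morphism $\hat M\to\mathbf G$ lifts to a proper birational morphism $\hat M\to\bP$, under which $\cO(1)$ pulls back to $\LL_\nu(-D_\nu)$.
\end{lemm}

\begin{proof}
Let the $l$-th node join the inner component $v_l$ to the component $v_l'$ of the tail. Its smoothing parameter is $\zeta_{v_l'}/\zeta_{v_l}$, so the product of its two cotangent lines is $\cO(\dv\zeta_{v_l}-\dv\zeta_{v_l'})$. By Lemma \ref{local}(1), the inner cotangent line is $\EE(\dv\zeta_{v_l})$. Therefore $\Psi_l=\EE^\vee(-\dv\zeta_{v_l'})$. Every $v_l'$ has level at least $j$, and at least one has level $j$. So the functions $\zeta_{v_l'}/(t_1\cdots t_j)$ define a surjection $\oplus_l\Psi_l\to\LL_\nu(-D_\nu)$, which gives the lift.

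Near $D_\nu^\circ$, the stack $\tfM$ is the blow-up of the stratum of smooth cores with $k$ smooth tails, and these functions are homogeneous coordinates on the exceptional divisor. By Proposition \ref{sequence}(2), the part of $\hat M$ over $D_\nu^\circ$ maps isomorphically onto the locus in $\bP$ where all $k+1$ curves are smooth and no coordinate vanishes. This locus is dense, since $\ev:\barM_{0,1}(\PP,\beta_l)\to\PP$ is equivariant and $\PP$ is homogeneous.
\end{proof}

For $k=0$ we put $\bP=\mathbf G=\tM_1(\beta)$. Then $\hat M\to\bP$ is again proper and birational.

On $\mathbf G$, the sheaf $\cV_{\mathbf G}=\pi_*f^*V$ of the glued family is an extension
$$0\to\oplus_l\mathcal K_l\to\cV_{\mathbf G}\to\cV\to0,$$
where $\mathcal K_l$ is the bundle of sections of $f^*V$ on the $l$-th tail that vanish at the marked point. The pullback of $\cV_{\mathbf G}$ to $\hat M$ is a subbundle of $W_0$. It agrees with $\cV_\nu$ over $D_\nu^\circ$, hence everywhere.

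The genus zero hyperplane property gives $[\barM_{0,1}(Y,\beta_l)]\virt=e(\mathcal K_l,\bw)[\ev^{-1}(Y)]$, and $\ev^{-1}(Y)\to Y$ is smooth. Therefore
\begin{equation}\label{glue}
e(\cV_{\mathbf G},\bw)[\mathbf G]=\delta^!\Big([\tM_{1,k}(\gamma)]\ured\times\prod_l[\barM_{0,1}(Y,\beta_l)]\virt\Big).
\end{equation}

For a $K$-class $T$ of rank $b$, we have $c_{\rm top}(\LL_\nu\otimes T)=\{c(T)/(1+\tpsi)\}_b$. With Proposition \ref{sequence}(3), this settles the case $k=0$. For $k\ge1$, Lemma \ref{birational} gives $\Theta_\nu=\LL_\nu\otimes(T_\gamma-\cO(-1))$. So with $\xi=c_1(\cO(1))$,
$$c_{\rm top}(\Theta_\nu)=\Big\{\frac{c(T_\gamma)}{(1+\tpsi)(1-\xi)}\Big\}_{b_\gamma-1}.$$
Integration along $\bP\to\mathbf G$ lowers codimension by $k-1$, and sends $(1-\xi)^{-1}$ to $\prod_l(1-\psi_l)^{-1}$. Combining this with \eqref{glue} and dividing by $k!$, we obtain \eqref{term}. \qed

\section{Proof of Theorem \ref{main}}

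From now on $Y$ is a Calabi-Yau threefold. The divisor and dilaton equations give
$$\sum_{\beta\ne0}q^\beta\,\ev_*\frac{[\barM_{0,1}(Y,\beta)]\virt}{1-\psi}=J.$$
Taking degrees in Theorem \ref{cycle}, we obtain
\begin{equation}\label{degree}
F_1=\sum_{(\gamma,k)\ne(0,0)}\frac{q^\gamma}{k!}\int_{[\tM_{1,k}(\gamma)]\ured}\frac{c(T_\gamma)}{1+\tpsi}\prod_{l=1}^k\ev_l^*J.
\end{equation}
The class $J$ has codimension at least two, so $J^2=0$. Thus the integrand vanishes on any locus where two of the evaluation maps agree.

For $\gamma=0$ this leaves only $k=1$. The reduced cycle is $[\barM_{1,1}\times Y]$, and $\int_{\barM_{1,1}}\tpsi=\frac1{24}$. Since $c_1(Y)=0$, the contribution is $-\frac1{24}\int_Yc(T_Y)J=\frac1{12}F_0$.

Let $\gamma\ne0$, and let $\mathcal C^k$ be the $k$-th fiber power of the universal curve over $\tM_1(\gamma)$. Forgetting the markings and stabilizing preserves $\zeta_v$, up to a unit, for every surviving component. So there is a proper birational morphism $\tM_{1,k}(\gamma)\to\mathcal C^k$, under which $\cV$ and $\EE$ pull back to $\cV$ and $\EE$.

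The divisor $\partial$ differs from the pullback of $\partial$ only where the highest level is positive and its components are contracted. Such a component is a rational curve of degree zero with one node, so it carries two markings. Their evaluations agree, so the difference does not contribute to \eqref{degree}. We may therefore integrate over $\mathcal C^k$. The result is
$$\int_{[\tM_1(\gamma)]\ured}\frac{c(T_\gamma)}{1+\tpsi}\,(\pi_*f^*J)^k.$$
Summing over $k$ proves \eqref{formula}. \qed

\section{Contributions from the projections}

We now prove Theorem \ref{eval}. We abbreviate $p=p_I$, and let $\mathrm{pr}_i:Y\to\PP^{n_i}$ be the projection.

\begin{lemm}\label{flat}
In cases (1) and (2) of Theorem \ref{eval}, $p$ contracts no divisor to a point.
\end{lemm}

\begin{proof}
Let $u$ be a local function on $Y_I$ at a point $o\in p(Y)$, with $u(o)=0$ and $du(o)\neq0$. We use the following fact, valid for any $I$.

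\smallskip
$(*)$ {\sl If $d(p^*u)$ vanishes along a non-empty connected closed set $C\subset p^{-1}(o)$, then some $\mathrm{pr}_i$ with $i\notin I$ is constant on $C$.}
\smallskip

Indeed, $du$ is then a nowhere vanishing section over $C$ of the conormal bundle $(V/V_I)^\vee$ of $Y$ in $Y_I\times\prod_{i\notin I}\PP^{n_i}$. So the dual of some summand $\cO(a_j)$ of $V/V_I$ has a non-zero section on $C$. Being globally generated, $\cO(a_j)$ is then trivial on $C$, which gives $(*)$.

Let $X$ be a prime divisor contracted to $o$. Then $p^*u$ defines a section $\bar u$ of $\cO_X(-X)$, and $d(p^*u)$ vanishes wherever $\bar u$ does.

In case (1), enlarge $I$ so that no $\mathrm{pr}_i$ with $i\notin I$ is constant on $X$. The map $p$ remains generically finite, and $\bar u\ne0$ by $(*)$. A multiple of the big class $p^*\cO(1,\dots,1)$ has the form $H+cX+X'$, with $H$ ample, $c\geq0$, and $X'$ effective and not containing $X$. Restricting to $X$, we see that $\cO_X(-X)$ is big. So on a resolution of $X$, the curves over $(\bar u=0)$ support a divisor of positive square. On the other hand, by $(*)$, the curves over each connected component of $(\bar u=0)$ are orthogonal to a non-zero nef class. By the Hodge index theorem their intersection form is negative semidefinite. This is a contradiction.

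In case (2), $p_{I\cup\{i\}}$ is generically finite for each $i\notin I$. By case (1), $\mathrm{pr}_i$ is non-constant on every divisor in $p^{-1}(o)$. Let $\hat X$ be the union of these divisors, and let $u$ range over the non-zero linear combinations of two coordinates at $o$. By $(*)$, $p^*u$ vanishes to order one along each component of $\hat X$. So near $p^{-1}(o)$ we have $\dv p^*u=\hat X+S_u$, where $S_u$ is flat over the curve $(u=0)$. The fiber $C_u$ of $S_u$ over $o$ is thus a connected curve of degree $\mu$.

Choose a general $y\in X$, and choose $u$ with $\bar u(y)=0$. Then $y\in C_u$. Let $C$ be the connected component of $C_u\cap\hat X$ containing $y$. By $(*)$, some $\mathrm{pr}_i$ with $i\notin I$ is constant on $C$. As $y$ is general, $C$ misses the finitely many points where $\hat X$ meets the one-dimensional components of $p^{-1}(o)$. So $C$ is open and closed in $C_u$, and $C=C_u$. This contradicts $\mu_i>0$.
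\end{proof}

Fix $\gamma\ne0$ with $I(\gamma)=I$, and expand the exponential in \eqref{formula}. The constant term contributes only to $q^\gamma$, and $\gamma$ is not positive. The term linear in $R$ and free of $F_0$ is $\Lambda\cdot R$, where
$$\Gamma=\Big\{\frac{c(T_I)}{1+\tpsi}\Big\}_{b_I-1}\cap[\tM_1(\gamma)]\ured,\qquad\Lambda=f_*\pi^*\Gamma .$$
Here $\Gamma$ is a one-cycle, and $\Lambda$ is the divisor on $Y$ that its curves sweep out.

In case (2), $p$ is flat by Lemma \ref{flat}, and its smooth fibers have genus one. A non-constant genus one stable morphism to such a fiber is an \'etale cover. In degree $d$ there are $\sigma(d)$ of these, each with $d$ automorphisms. So over the locus of smooth fibers, $\barM_1(Y,\gamma)$ is empty unless $\gamma=d\mu$, in which case it is \'etale over $Y_I$ of degree $\sigma(d)/d$. There the reduced cycle is the fundamental class.

Let $\Sigma\subset\PP_I$ be a general hypersurface in a very ample class, and let $S=p^{-1}(\Sigma)$. This is a smooth surface, and a complete intersection in $\PP$.

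\begin{lemm}\label{surface}
In all three cases, $\Sigma^!\Gamma$ pushes forward to zero in $A_0\barM_1(S,\gamma)$.
\end{lemm}

\begin{proof}
We apply Theorem \ref{cycle} to $S$ in degree $\gamma$. Since $K_S=p^*\cO(\Sigma)$, every tail class has $K_S\cdot\beta_l=0$. So $[\barM_{0,1}(S,\beta_l)]\virt$ is the pullback of a cycle of dimension $-1$, and vanishes. Only $k=0$ remains:
\begin{equation}\label{S}
[\barM_1(S,\gamma)]\virt=\Big\{\frac{c(T_I)}{(1+\tpsi)(1+\Sigma)}\Big\}_{b_I-1}\cap\Sigma^![\tM_1(\gamma)]\ured .
\end{equation}
A second general hypersurface $\Sigma'$ in the same class gives a two-form on $S$ with zero divisor $S\cap p^{-1}(\Sigma')$. By \cite[\S6]{KL} (see also \cite{LP}), this form defines a cosection of the obstruction sheaf, which localizes the left side of \eqref{S} to the morphisms into that divisor.

In cases (1) and (3), the positive dimensional fibers of $p$ lie over a set of dimension at most one. This set meets $\Sigma$ in finitely many points, and misses $\Sigma\cap\Sigma'$. So the left side of \eqref{S} is zero, and the right side is $\Sigma^!\Gamma$.

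In case (2), let $\mathrm{Cov}$ be the finite stack of covers of degree $\gamma$ of the smooth fibers over $\Sigma\cap\Sigma'$. The right side of \eqref{S} is $\Sigma^!\Gamma-[\mathrm{Cov}]$. Near $\mathrm{Cov}$, the stack $\barM_1(S,\gamma)$ is \'etale over the curve $\Sigma\cap Y_I$, with obstruction line $H^1(C,N_f)$. The cosection $H^1(C,N_f)\to H^1(C,\omega_C)$ is an isomorphism multiplied by the equation of $\Sigma'$. It vanishes simply along $\mathrm{Cov}$, so the localized class is $-[\mathrm{Cov}]$ by \cite[Ex.~2.4]{KL}. This proves the Lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{eval}]
(1) By Lemma \ref{flat}, the $k$-tuples of points on a common positive dimensional fiber form a subset of $Y^k$ of dimension at most $k+1$. Since $J$ has codimension at least two, the only non-constant term that can contribute is $\Lambda\cdot R$.

Let $\mathrm{Ex}\subset Y$ be the union of the contracted curves. The cycle $\Lambda$ is a combination of divisors in $\mathrm{Ex}$. By Lemma \ref{flat} each of them maps onto a curve, so their intersections with $S$ are non-empty curves without common components. By Lemma \ref{surface}, $\Sigma^!\Lambda=0$ in $A_1(\mathrm{Ex}\cap S)$, which is freely generated by the curves in $\mathrm{Ex}\cap S$. Hence $\Lambda=0$.

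(2) Write $B=Y_I$. We first show that $\Lambda$ is numerically trivial. It is supported over a curve in $B$, and $\Lambda|_S=0$ by Lemma \ref{surface}. By Zariski's lemma on fibered surfaces, the divisor $\Lambda|_S$ is a rational combination of full fibers. Since $p$ is flat and $\Sigma$ is general, it follows that $\Lambda=p^*\Lambda_0$ for a $\mathbb Q$-divisor $\Lambda_0$ on $B$. Moreover $\Lambda_0\cdot\Sigma=0$ for every very ample class $\Sigma$ on $\PP_I$.

Let $\ev:\tM_1(\gamma)\to\PP_I$ be the natural map, and let $H$ be ample on $\PP$. Then
$$(H\cdot\mu)\,\Lambda_0=p_*(H\cdot\Lambda)=(H\cdot\gamma)\,\ev_*\Gamma .$$
Since $\ev^*V_I$ is a direct summand of $\cV$, the class $\ev_*\Gamma$ is the restriction to $B$ of a class on $\PP_I$. So $\Lambda_0$ is a combination of classes $\Sigma$, and $\Lambda_0^2=0$. By the Hodge index theorem, $\Lambda_0$ is numerically trivial. Thus $\Lambda\cdot R=0$.

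As $b_I=2$, the remaining terms are the integrals of $-2F_0\,\pi_*f^*[\mathrm{pt}]$ and of $\frac12(\pi_*f^*R)^2$. They depend only on the cycles in $Y$ and in $Y\times_BY$ obtained from the universal curve over $[\tM_1(\gamma)]\ured$ and from its fiber square. Both cycles have top dimension, and $Y\times_BY$ is irreducible because $p$ is flat. So they can be computed over the locus of smooth fibers. They vanish unless $\gamma=d\mu$, and then they equal $\sigma(d)[Y]$ and $d\sigma(d)[Y\times_BY]$. Since $Y\times_BY$ is the pullback of the diagonal of $B$, we conclude that
\begin{equation}\label{sum}
\Phi_I\equiv\sum_{d\geq1}\sigma(d)\,q^{d\mu}\Big(-2F_0+\frac d2\,(p_*R)^2\Big).
\end{equation}
This is the stated formula.

(3) As $b_I=1$, the only non-constant term is $\Lambda\cdot R$. By Lemma \ref{surface}, $\Lambda$ is torsion on a general fiber. So one multiple of it is trivial on infinitely many fibers, hence on the generic fiber. Therefore $\Lambda$ is equivalent to a $\mathbb Q$-divisor supported on fibers. The fibers being irreducible, it is numerically $\kappa_\gamma[S]$ for some $\kappa_\gamma\in\mathbb Q$. We take $\kappa=\sum\kappa_\gamma q^\gamma$.
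\end{proof}

\begin{proof}[Proof of Corollary \ref{bicubic}]
Both projections satisfy Theorem \ref{eval}(2), with $\mu=(0,3)$ and $\mu=(3,0)$. The push-forward of $R$ to the $i$-th plane is $\theta_iF_0$ times a line. This gives the formula.

For the failure of \eqref{LZ} we use two known facts. First, $N_0(\alpha)=\sum_{k\mid\alpha}k^{-3}n_{\alpha/k}$ with all $n_\alpha$ integers \cite{IP}. Second, $n_{(1,1)}=8262=2\cdot3^5\cdot17$ \cite{BvS,Gi}.

Let $\beta=(\ell,\ell+3)$. The difference of the two sides of \eqref{LZ} is the coefficient of $q^\beta$ in the sum of the two series \eqref{sum}. For $\alpha\le\beta$, the number $N_0(\alpha)$ is $\ell$-integral unless $\alpha$ is $(\ell,0)$, $(0,\ell)$ or $(\ell,\ell)$. Of these, only $(\ell,\ell)$ occurs in the linear terms. It contributes $-2N_0(\ell,\ell)$, which has $\ell$-adic valuation $-3$. In the quadratic terms, a factor $\alpha_iN_0(\alpha)$ has valuation at least $-2$, and is $\ell$-integral unless $\alpha_i=\ell$. Since $\beta_i<2\ell$, at most one of the two factors is non-integral. So the difference has valuation $-3$, and is not zero.
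\end{proof}

\end{document}
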